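\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title{Overpartition ranks, lattice sums, and weak Maass forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann and Lovejoy showed that the generating function for Dyson's rank of
overpartitions, taken at a root of unity $u\neq1$, can be completed to a weak
Maass form. The weight is $\frac32$ for $u=-1$ and $\frac12$ otherwise. We give
a short proof that treats both cases at once. Each completion is a Gaussian
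lattice sum, of the kind found by Eguchi and Sugawara, divided by a theta
function, and the lattice sum is modular by a change of summation index.
Neither Mordell integrals nor Zwegers' transformation laws are needed.
\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

A \emph{partition} of $n$ is a way of writing $n$ as an unordered sum of positive
integers. Subtracting the number of summands from the largest summand gives its
\emph{rank}. Dyson \cite{Dy} proposed this statistic as an explanation of
Ramanujan's partition congruences modulo $5$ and $7$, and Atkin and
Swinnerton-Dyer \cite{AS} proved him right. Half a century later, following
Zwegers' work on mock theta functions \cite{Zw}, Bringmann and Ono \cite{BO}
completed the rank generating function to a weak Maass form.

Bringmann and Lovejoy \cite{BL} did the same for \emph{overpartitions}
\cite{CL}, which are partitions with an optional overline on the first part of
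each size. Our purpose is to give a simple proof of their theorem.

Throughout, $z=x+iy$ lies in the upper half-plane $\HH$, and we write
$e(\xi):=e^{2\pi i\xi}$ and $q:=e(z)$. Overpartitions are generated by the
reciprocal of
\begin{equation}\label{theta}
\vartheta(z):=\sum_{n\in\Z}(-1)^nq^{n^2}
=\prod_{n\geq1}\frac{1-q^n}{1+q^n}=\frac{\eta^2(z)}{\eta(2z)}.
\end{equation}
Let $\overline N(m,n)$ count the overpartitions of $n$ whose rank is $m$. For
$|u|=1$ and $u\neq1$, Lovejoy's generating function \cite{Lo} reads
\begin{equation}\label{gen}
\cO(u;q):=\sum_{n\geq0}\sum_{m\in\Z}\overline N(m,n)u^mq^n
=\frac1{\vartheta(z)}\sum_{n\in\Z}
\frac{(1-u)(1-u^{-1})(-1)^nq^{n^2+n}}{(1-uq^n)(1-u^{-1}q^n)}.
\end{equation}

We next fix our conventions for Maass forms. The entries of $A\in\SL_2(\Z)$ are
always called
$\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$,
powers are taken on the principal branch, and $\epsilon_\delta$ is $1$ or $i$
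according as $\delta\equiv1$ or $3\pmod4$. Let $\kappa\in\frac12+\Z$. A smooth
function $f$ on $\HH$ is a \emph{weak Maass form} of weight $\kappa$ and
Nebentypus $\chi$ on $\Gamma\subset\Gamma_0(4)$ if
\begin{enumerate}
\item[(i)]
$f(Az)=\leg{\gamma}{\delta}\epsilon_\delta^{-2\kappa}\chi(\delta)
(\gamma z+\delta)^{\kappa}f(z)$ for all $A\in\Gamma$;
\item[(ii)] $f$ is annihilated by the hyperbolic Laplacian
$\Delta_\kappa=-4y^{2-\kappa}\frac{\partial}{\partial z}\,y^{\kappa}
\frac{\partial}{\partial\bar z}$;
\item[(iii)] for each $A\in\SL_2(\Z)$ there is a $C$ with
$(\gamma z+\delta)^{-\kappa}f(Az)=O(e^{Cy})$ as $y\to\infty$.
\end{enumerate}

Let $0<a<c$ be coprime integers. For $c\neq2$ put
\begin{align}
\Theta_{a,c}(\tau)&:=4c\sum_{\nu\in\frac ac+\frac14+\frac12\Z}\nu\,e(\nu^2\tau),
\label{Theta}\\
J\left(\frac ac;z\right)&:=\frac{\tan\left(\frac{\pi a}c\right)}{4ic}
\int_{-\bar z}^{i\infty}
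\frac{(-i\tau)^{-\frac32}\,\Theta_{a,c}\left(-\frac1\tau\right)}
{\sqrt{-i(\tau+z)}}\,d\tau.\label{J}
\end{align}
The completed rank generating functions are
\begin{align*}
\cM\left(\frac ac;z\right)&:=\cO\left(e\left(\frac ac\right);q\right)
-J\left(\frac ac;z\right),\\
\cM(-1;z)&:=\cO(-1;q)-\frac{\sqrt2}{\pi i}\int_{-\bar z}^{i\infty}
\frac{\vartheta(\tau)}{(-i(\tau+z))^{\frac32}}\,d\tau.
\end{align*}
Finally, let $\chi_{-4}$ be the non-trivial character modulo $4$, and set
\[
\Gamma_c:=\Gamma_0\left(\operatorname{lcm}(16,c^2)\right)\cap\Gamma_1(c).
\]

\begin{theorem}\label{main}
Let $0<a<c$ be coprime.
\begin{enumerate}
\item For $c\neq2$, the function $\cM\left(\frac ac;z\right)$ is a weak Maass
form of weight $\frac12$ and Nebentypus $\chi_{-4}$ on $\Gamma_c$. In
particular, it is one with trivial Nebentypus on $\Gamma_1(16c^2)$, on
$\Gamma_1(4c^2)$ when $2\mid c$, and on $\Gamma_1(c^2)$ when $4\mid c$.
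\item On $\Gamma_0(16)$, the completion $\cM(-1;z)$ is a weak Maass form with
weight $\frac32$ and trivial Nebentypus.
\end{enumerate}
\end{theorem}

The proof consists in writing these functions so that their modularity can be
seen. For $k\in\{1,2\}$ and $0<w<1$ define
\begin{equation}\label{G}
G_k(w;z):=\sum_{n\in\Z}\ \sum_{s\in w+\Z}(-1)^ne(-nw)\,
\frac{e^{-\pi|nz+s|^2/y}}{(nz+s)^k}.
\end{equation}
This series converges absolutely. We shall show that
\begin{equation}\label{key}
\cM\left(\frac ac;z\right)
=\frac{\tan\left(\frac{\pi a}{c}\right)}{\pi}\cdot
\frac{G_1\left(\frac ac;z\right)}{\vartheta(z)},
\qquad
\cM(-1;z)=\frac1{\pi^2}\cdot\frac{G_2\left(\frac12;z\right)}{\vartheta(z)}.
\end{equation}

\medskip
\noindent\emph{Four remarks.}

\smallskip\noindent
1) Theorem \ref{main} contains Theorem 1.1 of \cite{BL} and the first remark
following it, with one constant corrected. The arXiv version of \cite{BL} prints
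$-\pi$ times the constant in \eqref{J}. Our normalization agrees with that of
\cite{JS}, and Section \ref{constant} shows that it is the only possible one.
The three cases in the definition of $\Theta_{a,c}$ in \cite{BL} all become
\eqref{Theta} on writing the summation index as $4c\nu$, $2c\nu$, and $c\nu$,
respectively.

\smallskip\noindent
2) The proof in \cite{BL} transforms $\cO$ by Poisson summation and residue
calculus in six cases, and then converts the resulting Mordell integrals into
theta integrals. For $u=-1$ it repeats this for a deformed series and
differentiates. The simplest later proof that we know is due to
Jennings-Shaffer \cite{JS} (see also \cite{JSS}), who obtains groups like
$\Gamma_c$ as well. He uses a Lambert series identity to split $\cO$ into a theta
quotient and Zwegers' function $\mu$. He then appeals to the transformation law
of the completed $\mu$, to a boundary case of Zwegers' period integral formula
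\cite[Theorems 1.11 and 1.16]{Zw}, and to the multiplier system of $\eta$. That
proof leaves out $u=-1$. Below, $\cO$ itself is never transformed, so there is
no error of modularity to compute or to cancel.

\smallskip\noindent
3) The idea that completed Appell--Lerch sums are Eisenstein-like series with a
Gaussian factor is due to Eguchi and Sugawara \cite{ES}, who found it while
studying elliptic genera (see also Troost \cite{Tr}). The case $k=1$ of Theorem
\ref{split} is in substance a specialization of their formula. Completions of
Appell--Lerch sums with double poles appear in \cite{DMZ}, and Lemma \ref{ewald}
is an instance of Ewald's summation method \cite{Ew}. What we add is the
derivation of both orders $k=1,2$ from this one-variable lemma, and the
observation that the whole of Theorem \ref{main} can then be read off from
\eqref{key}.

\smallskip\noindent
4) Apart from \eqref{theta} and \eqref{gen}, we quote only three classical
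facts: the transformation law \eqref{thetalaw} of $\sum q^{n^2}$, Jacobi's
inversion formula \eqref{jacobi}, and Euler's partial fractions \eqref{euler}.

\medskip
Section \ref{trans} establishes (i) and (iii) for $G_k/\vartheta$. In Section
\ref{construct} we split off the holomorphic part of this quotient, which gives
(ii) and the first half of Theorem \ref{main}. The second half takes a few more
lines, in Section \ref{minusone}. Section \ref{constant} only justifies the
first remark and is not part of the proof.

\section{A transformation law}\label{trans}

The series $\theta(z):=\sum_{n\in\Z}q^{n^2}$ is a holomorphic modular form with
\begin{equation}\label{thetalaw}
\theta(Az)=\leg{\gamma}{\delta}\epsilon_\delta^{-1}
(\gamma z+\delta)^{\frac12}\,\theta(z)\qquad(A\in\Gamma_0(4));
\end{equation}
see \cite{Sh}. Since $\vartheta(z)=2\theta(4z)-\theta(z)$ and
$\leg{\gamma/4}{\delta}=\leg{\gamma}{\delta}$, the function $\vartheta$ is a
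modular form obeying the same law on $\Gamma_0(16)$. By \eqref{theta} it has no
zeros in $\HH$.

From now on $w:=\frac ac$, where $c=2$ is allowed, and $k\in\{1,2\}$.

\begin{theorem}\label{modular}
The function $G_k(w;z)/\vartheta(z)$ satisfies \textup{(i)} and \textup{(iii)} on
$\Gamma_c$, with weight $k-\frac12$ and Nebentypus $\chi_{-4}^k$.
\end{theorem}

\begin{proof}
For a real row vector $v=(n,s)\neq0$ let
$K(v;z):=(nz+s)^{-k}e^{-\pi|nz+s|^2/y}$. Given $A\in\SL_2(\Z)$, write
$vA=(n',s')$. Then $n\cdot Az+s=(n'z+s')/(\gamma z+\delta)$ and
$\operatorname{Im}(Az)=y/|\gamma z+\delta|^2$, so
\begin{equation}\label{K}
K(v;Az)=(\gamma z+\delta)^kK(vA;z).
\end{equation}

Suppose that $A\in\Gamma_c$ and $v\in\Z\times(w+\Z)$. Then $cs\in\Z$, and both
$\alpha-1$ and $\gamma/c$ are divisible by $2$ and by $c$. Hence
\[
n'-n=n(\alpha-1)+cs\cdot\frac\gamma c\in2\Z\cap c\Z,
\qquad
s'-s=n\beta+cs\cdot\frac{\delta-1}c\in\Z.
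\]
The same applies to $A^{-1}$. Thus $v\mapsto vA$ permutes $\Z\times(w+\Z)$ and
preserves the coefficient $(-1)^ne(-nw)$ in \eqref{G}. By \eqref{K},
\[
G_k(w;Az)=(\gamma z+\delta)^kG_k(w;z).
\]
Dividing by $\vartheta(Az)$ gives (i), because
$\epsilon_\delta=\epsilon_\delta^{1-2k}\chi_{-4}(\delta)^k$.

Now let $A\in\SL_2(\Z)$ be arbitrary and $y\geq1$. The vectors $vA$ are distinct
non-zero elements of $\frac1c\Z^2$, and so $|n'z+s'|\geq\frac1c$. By \eqref{K}
again,
\[
\left|(\gamma z+\delta)^{-k}G_k(w;Az)\right|
\leq c^k\sum_{n\in\frac1c\Z}e^{-\pi n^2y}\sum_{s\in\frac1c\Z}e^{-\pi(nx+s)^2/y}
=O(\sqrt y),
\]
uniformly in $x$. At each cusp the expansion of $\vartheta$ has a first non-zero
term, so $1/\vartheta$ grows at most like $e^{Cy}$ there. This proves (iii).
\end{proof}

\section{Construction of the weak Maass forms}\label{construct}

We sum \eqref{G} one row at a time. Jacobi's inversion formula and its
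derivative in $\xi$ state that, for $t>0$, $\xi\in\C$, and $p\in\{0,1\}$,
\begin{equation}\label{jacobi}
\sum_{\lambda\in\xi+\Z}\lambda^pe^{-\pi\lambda^2/t}
=\sqrt t\,\sum_{r\in\Z}(-irt)^pe^{-\pi r^2t}e(r\xi).
\end{equation}
Here and below $0^0:=1$. Euler's partial fraction expansions are
\begin{equation}\label{euler}
F_k(\xi):=\lim_{M\to\infty}\sum_{|m|\leq M}\frac1{(\xi+m)^k}
=\begin{cases}\pi\cot(\pi\xi)&\text{if }k=1,\\
\pi^2/\sin^2(\pi\xi)&\text{if }k=2.\end{cases}
\end{equation}

\begin{lemma}\label{ewald}
If $\xi\in\C\setminus\Z$ and $y>0$, then
\[
\sum_{\lambda\in\xi+\Z}\frac{e^{-\pi\lambda^2/y}}{\lambda^k}
=F_k(\xi)-\pi\int_y^\infty t^{\frac12-k}
\sum_{r\in\Z}(-ir)^{2-k}e^{-\pi r^2t}e(r\xi)\,dt.
\]
\end{lemma}

\begin{proof}
The integral converges locally uniformly in $\xi$, since the term $r=0$ of the
integrand is $0$ or $t^{-3/2}$ and the rest decays exponentially. Both sides are
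therefore holomorphic on $\C\setminus\Z$, and we may assume that
$0<\xi<\frac12$.

Call the left-hand side $S(y)$. Then
$S'(t)=\pi t^{-2}\sum_\lambda\lambda^{2-k}e^{-\pi\lambda^2/t}$, so by
\eqref{jacobi} the right-hand side is $F_k(\xi)-\int_y^\infty S'(t)\,dt$. It
remains to see that $S(t)\to F_k(\xi)$ as $t\to\infty$. Take the terms in the
order $\lambda=\xi,\ \xi-1,\ \xi+1,\ \xi-2,\dots$. For $k=1$ they alternate in
sign, decrease in absolute value, and are bounded by $1/|\lambda|$. For $k=2$
they are bounded by $1/\lambda^2$. In both cases the series converges uniformly
in $t$, so the limit may be taken term by term.
\end{proof}

Define
\[
g_k(w;\tau):=\sum_{j\in\Z}(-1)^jj^{2-k}e(2jw)\,e(j^2\tau),
\qquad
R_k(w;z):=\int_{-\bar z}^{i\infty}
\frac{g_k(w;\tau)}{(-i(\tau+z))^{k-\frac12}}\,d\tau,
\]
where the path of integration is vertical.

\begin{theorem}\label{split}
For all $z\in\HH$,
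\begin{equation}\label{spliteq}
\frac{G_k(w;z)}{\vartheta(z)}
=\frac1{\vartheta(z)}\sum_{n\in\Z}(-1)^nq^{n^2}F_k(w+nz)
+\sqrt2\,\pi\,i^{k-1}R_k(w;z).
\end{equation}
\end{theorem}

\begin{proof}
Put $\xi=w+nz$ in Lemma \ref{ewald}, multiply by $(-1)^nq^{n^2}$, and sum over
$n\in\Z$. For $\lambda=nz+s$ with $s\in w+\Z$ we have
$\lambda^2=|\lambda|^2+2iny\lambda$, and hence
\[
q^{n^2}e^{-\pi\lambda^2/y}=e(-nw)\,e^{-\pi|\lambda|^2/y}.
\]
So the left-hand sides add up to $G_k(w;z)$, and we obtain
\begin{multline}\label{step}
G_k(w;z)=\sum_{n\in\Z}(-1)^nq^{n^2}F_k(w+nz)\\
-\pi\int_y^\infty t^{\frac12-k}\sum_{r\in\Z}(-ir)^{2-k}e^{-\pi r^2t}e(rw)
\sum_{n\in\Z}(-1)^nq^{n^2+rn}\,dt.
\end{multline}
The interchange of sums and integral is allowed because, for $t\geq y$,
\[
\left|e^{-\pi r^2t}q^{n^2+rn}\right|\leq e^{-\pi r^2t/2}\,e^{-2\pi y(n+r/2)^2}.
\]
If $r$ is odd, the innermost sum in \eqref{step} changes sign under
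$n\mapsto-n-r$, so it vanishes. If $r=2j$, completing the square shows that it
is $(-1)^jq^{-j^2}\vartheta(z)$. The second line of \eqref{step} is therefore
\[
-\pi(-2i)^{2-k}\,\vartheta(z)\int_y^\infty t^{\frac12-k}g_k(w;2it-z)\,dt.
\]
With $\tau=2it-z$, the last integral becomes
$2^{k-\frac12}(2i)^{-1}R_k(w;z)$, and \eqref{spliteq} follows.
\end{proof}

\begin{corollary}\label{maass}
The function $G_k(w;z)/\vartheta(z)$ is a weak Maass form of weight $k-\frac12$
and Nebentypus $\chi_{-4}^k$ on $\Gamma_c$.
\end{corollary}

\begin{proof}
The values $F_k(w+nz)$ are bounded in $n$, locally uniformly in $z$, so the first
term on the right of \eqref{spliteq} is holomorphic. The function $R_k$ is
smooth, and $\bar z$ enters it only through the lower limit of integration. Thus
\[
(2y)^{k-\frac12}\frac{\partial}{\partial\bar z}R_k(w;z)=g_k(w;-\bar z),
\]
which is annihilated by $\partial/\partial z$. This is (ii), and Theorem
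\ref{modular} supplies (i) and (iii).
\end{proof}

To recognize the holomorphic term in \eqref{spliteq}, we use
$1-e(\xi)=-2i\,e(\xi/2)\sin(\pi\xi)$ to write \eqref{gen} as
\begin{equation}\label{trig}
\cO(e(w);q)=\frac1{\vartheta(z)}\sum_{n\in\Z}
\frac{(-1)^nq^{n^2}\sin^2(\pi w)}{\sin\pi(w+nz)\,\sin\pi(w-nz)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main} \textup{(1)}]
Here $w\neq\frac12$, and so
\[
\frac{\sin^2(\pi w)}{\sin\pi(w+nz)\,\sin\pi(w-nz)}
=\frac{\tan(\pi w)}2\bigl(\cot\pi(w+nz)+\cot\pi(w-nz)\bigr).
\]
The two cotangents contribute equally to \eqref{trig}, by $n\mapsto-n$. Hence
Theorem \ref{split} with $k=1$ says that
\[
\frac{\tan(\pi w)}\pi\cdot\frac{G_1(w;z)}{\vartheta(z)}
=\cO(e(w);q)+\sqrt2\tan(\pi w)R_1(w;z).
\]
Next, \eqref{jacobi} with $p=1$, $\xi=2w+\frac12$, and $\lambda=2\nu$ gives
\begin{equation}\label{shadow}
(-i\tau)^{-\frac32}\,\Theta_{a,c}\left(-\frac1\tau\right)
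=-4\sqrt2\,ic\,g_1(w;\tau)
\end{equation}
for $\tau=it/2$, and thus for all $\tau\in\HH$. Therefore
$J(w;z)=-\sqrt2\tan(\pi w)R_1(w;z)$. This proves the first formula in
\eqref{key}, and Corollary \ref{maass} gives the assertion about $\Gamma_c$.

Finally, $\operatorname{lcm}(16,c^2)$ always divides $16c^2$, divides $4c^2$ if
$2\mid c$, and equals $c^2$ if $4\mid c$. So each of the three listed groups lies
in $\Gamma_c$, and $\chi_{-4}(\delta)=1$ on it.
\end{proof}

\section{The case $u=-1$}\label{minusone}

The double poles of $\cO(-1;q)$ simply select $k=2$ in place of $k=1$, which is
why the weight goes up by one.

\begin{proof}[Proof of Theorem \ref{main} \textup{(2)}]
For $w=\frac12$ the two sines in the denominator of \eqref{trig} are equal, so
\[
\cO(-1;q)=\frac1{\pi^2\vartheta(z)}\sum_{n\in\Z}(-1)^nq^{n^2}
F_2\left(\tfrac12+nz\right).
\]
Also $g_2\left(\frac12;\tau\right)=\vartheta(\tau)$. Dividing \eqref{spliteq} by
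$\pi^2$, we find that
\[
\frac1{\pi^2}\cdot\frac{G_2\left(\frac12;z\right)}{\vartheta(z)}
=\cO(-1;q)-\frac{\sqrt2}{\pi i}R_2\left(\tfrac12;z\right)=\cM(-1;z).
\]
Now apply Corollary \ref{maass} with $c=k=2$. In this case the group is
$\Gamma_0(16)$ and the Nebentypus is trivial.
\end{proof}

\section{The constant in the definition of $J$}\label{constant}

We close by checking that the correction in the first remark is forced. If
$c=4$, then $g_1(w;\tau)=0$, so $J=0$ and the constant is immaterial.

\begin{lemma}
If $c\neq2,4$ and $\rho\neq1$, then $\cO(e(w);q)-\rho J(w;z)$ does not satisfy
\textup{(i)} in weight $\frac12$ on $\Gamma_1(16c^2)$.
\end{lemma}

\begin{proof}
Suppose that it does. By Theorem \ref{main}, so does $J$. Put $N:=16c^2$. The law
for $\left(\begin{smallmatrix}1&0\\N&1\end{smallmatrix}\right)$ says that
$(-iz)^{-\frac12}J(w;-1/z)$ has period $N$. Substituting $\tau\mapsto-1/\tau$ in
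\eqref{J}, we see that this function is a non-zero multiple of
\[
\int_0^{i\infty}\frac{\Theta_{a,c}(\tau)}{\sqrt{-i(\tau+z)}}\,d\tau
-\int_{-\bar z}^{i\infty}\frac{\Theta_{a,c}(\tau)}{\sqrt{-i(\tau+z)}}\,d\tau.
\]
Here $\Theta_{a,c}(it)$ decays rapidly as $t\to\infty$ and as $t\to0$, by
\eqref{Theta} and \eqref{shadow}. The second integral has period $N$ because
$\Theta_{a,c}$ does. So the first has period $N$ too. As it tends to $0$ for
$x\to\infty$, it vanishes identically. Its derivatives at $z=i$ then give
\[
\int_0^\infty\Theta_{a,c}(it)(1+t)^{-m-\frac12}\,dt=0\qquad(m=0,1,2,\dots).
\]
Weierstrass approximation in the variable $1/(1+t)$ now forces
$\Theta_{a,c}=0$. This contradicts \eqref{shadow}, since the coefficient of
$e(\tau)$ in $g_1(w;\tau)$ is $-2i\sin(4\pi w)\neq0$.
\end{proof}

\end{document}
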